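\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\mathrm{Bd}}
\newcommand{\ch}{\mathrm{CH}}

\begin{document}

\title{Gap invariance in the language of holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston required of an invariant lamination that its gaps, and not only
its leaves, behave well under the angle $d$-tupling map. Blokh, Mimbs,
Oversteegen and Valkenburg proved that this requirement follows from
conditions on leaves alone: sibling invariant laminations are Thurston
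invariant. We give a short self-contained proof of their theorem. One
parity count shows that non-critical holes of a gap go to holes of its
image, and the rest is read off from a piecewise affine map of the
circle.
\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{thu09} modeled the dynamics of a degree $d$ polynomial by
a closed family of non-crossing chords of the unit disk, called a
\emph{lamination}, on which the map $\si_d(t)=dt \bmod 1$ acts. His
notion of invariance has two parts. The first asks that the chords
(\emph{leaves}) have images and preimages in the family. The second,
\emph{gap invariance}, prescribes how the complementary regions
(\emph{gaps}) are mapped, and is harder to check.

Blokh, Mimbs, Oversteegen and Valkenburg \cite{bmov13}, using a
definition which they credit to \cite{mim10}, replaced the second part by
the requirement that each non-critical leaf be one of $d$ disjoint leaves
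with a common image. Their main result \cite[Theorem 3.2]{bmov13} is that
such \emph{sibling invariant} laminations are automatically gap
invariant. Its proof rests on eight auxiliary statements, which deal with
the orientation of arcs and triods, with chains of critical leaves and
with collapsing polygons. It ends with a local study of the map at the
various kinds of points on the boundary of a gap. Later papers, such as
\cite{chmmo14, bot26a}, quote the theorem from \cite{bmov13}, and we know
of no other proof.

Here we work with the \emph{holes} of a gap, that is, with the circle
arcs cut off by its edges. It is a familiar consequence of gap invariance
that holes go to holes or to points (see, e.g., \cite{bot26b}). We
reverse the order. A parity count gives the statement about holes
directly. Extending $\si_d$ affinely over the holes then yields a circle
map with a non-decreasing lift. The image of the gap is identified by the
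fact that this map is onto, and the factorization required by Thurston is
obtained by dividing the lift by its degree. Triods and collapsing
polygons do not appear, and neither chains of critical leaves nor
infinite gaps need an argument of their own.

Both tools have a history. Preimages of the endpoints of a leaf are
counted in \cite[Proposition 3.3, Lemmas 3.8 and 3.10]{bmov13}, and in a
lemma of Oversteegen in \cite[Lemma 2.11]{hil24}. Our
Lemma~\ref{l:cross} is in substance the observation of Cosper, Houghton,
Mayer, Mernik and Olson \cite[Theorem 2.3]{chmmo14} that a full sibling
collection cuts the disk into regions of two alternating colors.
Extending $\si_d$ monotonically over the holes of a closed set is a
standard device for rotation sets; see \cite{zak18}. What we add is the
application of the count in Lemma~\ref{l:holes}, and the observation that
this lemma gives the whole theorem. None of the results just cited is
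used below.

Section~\ref{s:def} recalls the definitions, and Section~\ref{s:sib}
contains the proof.

\section{Laminations: basic notions}\label{s:def}

\subsection{Preliminaries}

We keep the notation of \cite{bmov13}. The boundary $\uc$ of the open
unit disk $\disk$ is identified with $\reals/\ints$. For an integer
$k\ge1$ put $\si_k(t)=kt \bmod 1$. The degree $d\ge 2$ is fixed. For
distinct $x,y\in\uc$, the arcs $(x,y)$ and $[x,y]$ \emph{always} run from
$x$ to $y$ in the positive direction, and $\ol{xy}$ is the chord joining
$x$ and $y$. Two distinct chords \emph{cross} if they meet in $\disk$.
Thus a chord crosses $\ol{xy}$ exactly when it has one endpoint in
$(x,y)$ and the other in $(y,x)$.

A \emph{lamination} $\lam$ is a family of pairwise non-crossing chords,
its \emph{leaves}, whose union with $\uc$ is a closed set $\lam^*$.
(Points of $\uc$ are customarily included as degenerate leaves; for us a
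leaf is non-degenerate.) We write $\ch(A)$ for the convex hull of $A$,
$\bd(G)$ for the boundary of $G$, and $\partial(G)$ for $G\cap\uc$. For a
closed set $A\subset\uc$ put $\si_d(\ch(A))=\ch(\si_d(A))$. A chord is
\emph{critical} if its image is a point. The map
$\si_d^*:\lam^*\to\ol\disk$ equals $\si_d$ on $\uc$ and is affine on each
leaf.

\begin{dfn}[Hole]\label{d:hole}
Let $A\subset\uc$ be a closed set with at least two points. A component
$(x,y)$ of $\uc\sm A$ is a \emph{hole} of $A$, and $\ol{xy}$ is the
\emph{chord of} this hole. A hole is \emph{critical} if its chord is.
\end{dfn}

If $A$ has at least three points, then $\bd(\ch(A))$ consists of $A$ and
the chords of its holes. In this case let
\[
\pi_A:\uc\to\bd(\ch(A))
\]
fix the points of $A$ and send the closure of each hole affinely onto its
chord. This is an orientation preserving homeomorphism; it is continuous
because only finitely many holes exceed any given positive length.

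\begin{dfn}[Gap]\label{d:gap}
The closures of the components of $\disk\sm\lam^*$ are the \emph{gaps} of
$\lam$.
\end{dfn}

A gap $G$ has two standard properties, which involve no dynamics.
\begin{enumerate}
\item[(G1)] No leaf crosses a chord with both endpoints in $\partial(G)$.
\item[(G2)] $G=\ch(\partial(G))$, and the chords of the holes of
$\partial(G)$ are leaves (the \emph{edges} of $G$).
\end{enumerate}
Indeed, $G$ lies on one side of each leaf, and is the intersection of
$\ol\disk$ with the corresponding closed half-planes. This gives (G1). A
point of $\bd(G)\cap\disk$ lies on a leaf. That leaf crosses no other
leaf, so it stays in all the half-planes. Hence the boundary of the
convex set $G$ is made up of whole leaves and points of $\uc$, which
gives (G2).

\subsection{Invariance in the sense of Thurston}

A continuous map is \emph{monotone} if the preimage of every point is
connected. A \emph{full preimage collection} of a non-degenerate chord
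$\ol{ab}$ is a set of $d$ pairwise disjoint chords, each with image
$\ol{ab}$. Disjoint chords do not share even an endpoint.

\begin{dfn}[Thurston Invariance \cite{thu09}]\label{d:thu}
We call a lamination $\lam$ \emph{Thurston $d$-invariant} when:
\begin{enumerate}
\item the image of every non-critical leaf is a leaf;
\item every leaf has a full preimage collection consisting of leaves;
\item the image $H$ of every gap $G$ is a point, a leaf or a gap, and in
the last case $\si_d^*$ maps $\bd(G)$ onto $\bd(H)$ as a monotone map
followed by a covering map, with positive orientation.
\end{enumerate}
\end{dfn}

\section{Sibling invariance}\label{s:sib}

\subsection{The definition by leaves}

The following is \cite[Definition 3.1]{bmov13}.

\begin{dfn}[Sibling Invariance]\label{d:sib}
We call a lamination $\lam$ \emph{sibling $d$-invariant} when:
\begin{enumerate}
\item the image of every non-critical leaf is a leaf;
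\item every leaf is the image of a leaf;
\item every non-critical leaf $\ell$ belongs to a full preimage
collection of $\si_d(\ell)$ consisting of leaves.
\end{enumerate}
\end{dfn}

Such a lamination satisfies Definition~\ref{d:thu}(1). It also satisfies
Definition~\ref{d:thu}(2): given a leaf, choose one preimage leaf by (2)
and complete it by (3). Only Definition~\ref{d:thu}(3) needs a proof.

\subsection{Sibling invariance implies gap invariance}

Here is the full statement.

\begin{thm}[{\cite[Theorem 3.2]{bmov13}}]\label{t:main}
Let $\lam$ be a sibling $d$-invariant lamination, $G$ a gap of $\lam$,
and $H=\si_d(G)$. Then one of the following holds.
\begin{enumerate}
\item $H$ is a point of $\uc$ or a leaf of $\lam$.
\item $H$ is a gap of $\lam$, and $\si_d^*|_{\bd(G)}=g\circ m$, where
$m:\bd(G)\to\uc$ is a monotone surjection, $g:\uc\to\bd(H)$ is a covering
map, and both are positively oriented.
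\end{enumerate}
In particular, $\lam$ is Thurston $d$-invariant.
\end{thm}

The proof uses two lemmas. The first one says that crossings can be
pulled back; no lamination is involved in it.

\begin{lem}\label{l:cross}
Let $X$ be a full preimage collection of $\ol{ab}$. If
$\si_d(s)\in(b,a)$ and $\si_d(t)\in(a,b)$, then some chord of $X$ crosses
$\ol{st}$.
\end{lem}

\begin{proof}
The $2d$ endpoints of the chords of $X$ are distinct, so they are all the
points of $\si_d^{-1}(\{a,b\})$. As a point runs through $[s,t]$, its
image switches between $(b,a)$ and $(a,b)$ exactly when the point passes
one of these endpoints. Hence $(s,t)$ contains an odd number of them, and
some chord of $X$ has exactly one endpoint in $(s,t)$. Its other endpoint
is neither $s$ nor $t$, so it lies in $(t,s)$.
\end{proof}

\begin{lem}\label{l:holes}
Let $G$ be a gap of a sibling $d$-invariant lamination $\lam$. Put
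$A=\partial(G)$ and $B=\si_d(A)$.
\begin{enumerate}
\item No leaf crosses a chord with both endpoints in $B$.
\item If $(x,y)$ is a non-critical hole of $A$, then
$(\si_d(x),\si_d(y))$ is a hole of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are a leaf $\ol{ab}$ and points $s,t\in A$ with
$\si_d(s)\in(b,a)$ and $\si_d(t)\in(a,b)$. Since $\ol{ab}$ has a full
preimage collection in $\lam$, Lemma~\ref{l:cross} gives a leaf crossing
$\ol{st}$, contrary to (G1).

(2) The points $a=\si_d(x)$ and $b=\si_d(y)$ lie in $B$, so we must show
that $(a,b)$ misses $B$. Suppose that $\si_d(t)\in(a,b)$ for some
$t\in A$; necessarily $t\in(y,x)$. Choose $s\in(y,t)$ so close to $y$
that $\si_d$ maps $(y,s]$ into $(b,a)$. By (G2) and
Definition~\ref{d:sib}(3), there is a full preimage collection
$X\subset\lam$ of $\ol{ab}$ which \emph{contains} $\ol{xy}$.

By Lemma~\ref{l:cross}, $X$ contains a leaf $\ol{uv}$ with $u\in(s,t)$
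and $v\in(t,s)$. As $u\ne x,y$, this leaf is different from $\ol{xy}$,
hence disjoint from it, and so $v\ne y$. Also $v\notin(y,s]$, because
$\si_d(v)\in\{a,b\}$. Thus $u\in(y,t)$ and $v\in(t,y)$. The leaf
$\ol{uv}$ crosses $\ol{yt}$, contrary to (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $A=\partial(G)$ and $B=\si_d(A)$, so that $H=\ch(B)$. We may assume
that $B$ is not a point. Define $f:\uc\to\uc$ as follows. On $A$ it
equals $\si_d$. On the closure of a critical hole of $A$ it is constant.
On the closure of any other hole $(x,y)$ it is the increasing affine
homeomorphism onto $[\si_d(x),\si_d(y)]$.

On a hole shorter than $1/d$ the map $f$ coincides with $\si_d$, and
there are at most $d$ other holes. So $f$ is continuous and piecewise
affine, with finitely many pieces, all of non-negative slope. A lift
$F:\reals\to\reals$ of $f$ is therefore non-decreasing, and
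$F(t+1)=F(t)+k$ for an integer $k$. Since $f$ is not constant, $k\ge1$.
In particular, $f$ is onto.

Let $J$ be a hole of $B$. Since $f$ is onto and sends $A$ and all
critical holes into $B$, the arc $J$ meets the $f$-image of a
non-critical hole $(x,y)$ of $A$. By Lemma~\ref{l:holes}(2),
$J=(\si_d(x),\si_d(y))$. Hence the chord of $J$ is $\si_d(\ol{xy})$,
which is a leaf by (G2) and Definition~\ref{d:sib}(1).

If $B$ has two points, this shows that $H$ is a leaf. Otherwise it shows
that $\bd(H)\subset\lam^*$. A leaf meeting the interior of $H$ would have
points of $B$ strictly on both sides, which Lemma~\ref{l:holes}(1)
forbids. Thus the interior of $H$ is a non-empty connected open subset of
$\disk\sm\lam^*$ with boundary in $\lam^*$. It is therefore a component
of $\disk\sm\lam^*$, and $H$ is a gap.

It remains to factor the boundary map. The function $F/k$ is continuous,
non-decreasing and commutes with $t\mapsto t+1$. So it induces a
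positively oriented monotone surjection $h:\uc\to\uc$, and
$f=\si_k\circ h$. Moreover, $\si_d^*\circ\pi_A=\pi_B\circ f$. Indeed,
both sides equal $\si_d$ on $A$ and are constant on the closure of each
critical hole. By Lemma~\ref{l:holes}(2), both send the closure of any
other hole $(x,y)$ affinely onto $\si_d(\ol{xy})$. Consequently
\[
\si_d^*|_{\bd(G)}=(\pi_B\circ\si_k)\circ(h\circ\pi_A^{-1}),
\]
and we take $g=\pi_B\circ\si_k$ and $m=h\circ\pi_A^{-1}$.
\end{proof}

The same construction recovers the usual formula for the degree of a gap,
and describes the gaps which collapse onto a leaf. Write $|I|$ for the
length of an arc $I\subset\reals/\ints$.

\begin{cor}\label{c:degree}
In the setting of Theorem~\ref{t:main}, put
\[
k=d-\sum_I\big\lfloor d\,|I|\big\rfloor,
\]
where $I$ runs over the holes of $\partial(G)$. If $H$ is a gap, then the
covering $g$ has degree $k$. If $H$ is a leaf, then $G$ is a finite
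polygon with exactly $2k$ non-critical edges.
\end{cor}

\begin{proof}
Across a hole $I$, a lift of $\si_d$ increases by $d|I|$, while $F$
increases by the fractional part of $d|I|$. Since $f=\si_d$ outside the
finitely many holes with $d|I|\ge1$, the number $k$ is the degree of $f$.
This proves the first claim. If $H$ is a leaf, then $B$ has two points
and two holes, and $A\subset\si_d^{-1}(B)$ is finite. The map $f$ sends
each non-critical hole of $A$ homeomorphically onto a hole of $B$, with
positive orientation, and sends everything else into $B$. As $f$ has
degree $k$, each of the two holes of $B$ is covered exactly $k$ times.
\end{proof}

\end{document}
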